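\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof for the number of regular simplices in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clemen and Liu recently showed that, for fixed $r\geq k\geq3$, the largest number of regular $(k-1)$-simplices among $n$ points in $\RR^{2r+1}$ is
\[\binom{r}{k}\left(\frac{n}{r}\right)^k+\Theta(n^{k-2/3}).\]
Their proof rests on hypergraph stability, the hypergraph removal lemma, and a classification of nearly extremal point sets. We give a short proof that needs none of these. It quotes only Zykov's theorem on cliques in graphs and the $O(n^{4/3})$ bound for repeated distances on a sphere.
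\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
How often can one distance occur among $n$ points in $\RR^d$? This question of Erd\H{o}s~\cite{Er46,Er60} is well understood for $d\geq4$. In particular, Erd\H{o}s and Pach~\cite{EP90} showed that in $\RR^{2r+1}$, $r\geq2$, the answer is $\binom{r}{2}(n/r)^2+\Theta(n^{4/3})$. Erd\H{o}s and Purdy~\cite{EP75} asked the corresponding question for equilateral triangles of arbitrary size. More generally, call a set of $k$ pairwise equidistant points a regular $(k-1)$-simplex, and write $S^k_d(n)$ for the largest number of such sets among $n$ points in $\RR^d$.

Clemen, Dumitrescu, and Liu~\cite{CDL26} proved that $S^k_d(n)=\binom{r}{k}(n/r)^k+o(n^k)$ whenever $r=\lfloor d/2\rfloor\geq k\geq3$, and that the error term is $\Theta(n^{k-1})$ for even $d$. For odd $d$ they gave the lower bound in the following theorem. The matching upper bound is due to Clemen and Liu.

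\begin{theorem}[Clemen--Liu~\cite{CL26}]
\label{main}
For all fixed integers $r\geq k\geq3$,
\[S^k_{2r+1}(n)=\binom{r}{k}\left(\frac{n}{r}\right)^k+\Theta(n^{k-2/3}).\]
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}.

The proof in~\cite{CL26}, which is the only earlier one we know of, begins with a stability lemma from~\cite{CDL26}. That lemma depends on hypergraph Tur\'an results of Mubayi~\cite{Mu06} and Pikhurko~\cite{Pi13} and on the hypergraph removal lemma. It is used to show that a nearly extremal set lies mostly on $r$ pairwise orthogonal spheres, whose centers and radii are then analyzed. A second configuration appears in $\RR^7$ and is excluded separately. The remaining points are located by a case analysis, and the final count invokes an incidence bound of Sharir, Sheffer, and Zahl~\cite{SSZ15}.

We show that much less structure suffices. By induction on $n$, one may assume that every point lies in many simplices. For such point sets we prove the following.

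\begin{theorem}
\label{structure}
For all integers $r\geq k\geq3$ there are constants $K$ and $n_0$ with the following property. Let $X\subseteq\RR^{2r+1}$ be a set of $n\geq n_0$ points, each of which lies in at least
\[D:=\binom{r-1}{k-1}\left(\frac{n-1}{r}\right)^{k-1}\]
regular $(k-1)$-simplices spanned by $X$. Then there are a set $Z\subseteq X$ of at most $K$ points and a family $\cF$ of at most $K$ affine spaces of dimension at most $3$, such that among any $r+1$ points of $X\setminus Z$, some two lie in a common member of $\cF$.
\end{theorem}

Theorem~\ref{main} follows quickly. The pairs in $X\setminus Z$ that lie in no member of $\cF$ form a $K_{r+1}$-free graph, whose $k$-cliques give the main term. The pairs inside members of $\cF$ give the error term. All $r\geq k\geq3$ are treated alike, and no centers or radii need to be determined. The stability theorem of~\cite{CL26}, which is of independent interest, is neither used nor reproved here.

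Several of our ingredients have precedents. The dimension count for orthogonal sets (Lemma~\ref{axes}) goes back to Erd\H{o}s~\cite{Er60} and is central to~\cite{CDL26,CL26}. The blocks that replace the hypergraph machinery are modeled on the nondegenerate hyperplanes and spheres of incidence geometry~\cite{ET05,AAPS07}, and Lemma~\ref{blocks} is an elementary relative of the regularity lemmas for semi-algebraic and algebraic hypergraphs~\cite{FPS16,ST21}. Claim~\ref{pair} adapts an argument of Erd\H{o}s~\cite{Er69}, in the form given by Bollob\'as and Nikiforov~\cite{BN08}, for finding many cliques on a common edge. Lemma~\ref{triangles} is a variant of an observation in~\cite{CL26}.

Section~\ref{sec:preliminary} contains the tools. Theorem~\ref{structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{main} in Section~\ref{sec:number}. All implied constants depend only on $r$ and $k$.

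\section{Preliminaries}
\label{sec:preliminary}
\subsection{Axes and blocks}
Unless another dimension is specified, a sphere in $\RR^d$ is $(d-1)$-dimensional. For a non-empty set $P\subseteq\RR^d$, let $U(P)$ be the linear span of $P-P$. Two sets $P$ and $Q$ are \emph{orthogonal} if $U(P)\perp U(Q)$. The \emph{axis} of $P$ is
\[\Ax(P):=\{z\in\RR^d:\ \|z-p\|=\|z-p'\|\text{ for all }p,p'\in P\}.\]
It is the intersection of the bisecting hyperplanes of all pairs of distinct points of $P$, so it is either empty or a translate of $U(P)^\perp$. In particular, if $P\subseteq\Ax(Q)$, then $P$ and $Q$ are orthogonal.

\begin{lemma}
\label{axes}
If $P_1,\dots,P_j\subseteq\RR^d$ are pairwise orthogonal and have at least three points each, then $\Ax(P_1)\cap\dots\cap\Ax(P_j)$ is empty or an affine space of dimension at most $d-2j$.
\end{lemma}
\begin{proof}
Suppose the intersection is non-empty. Then each $P_i$ lies on a sphere, so it is not collinear and $\dim U(P_i)\geq2$. The intersection is a translate of the orthogonal complement of $U(P_1)\oplus\dots\oplus U(P_j)$.
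\end{proof}

\begin{definition}
Let $0<\eps<1$. A finite set $P\subseteq\RR^d$ with $|P|\geq3$ is an \emph{$\eps$-block} if every hyperplane or sphere that contains more than $\eps|P|$ points of $P$ contains all of $P$.
\end{definition}

\begin{lemma}
\label{blocks}
Every set $X\subseteq\RR^d$ of $n\geq3\eps^{-d-2}$ points contains at most $\eps^{-d-2}$ pairwise disjoint $\eps$-blocks that together cover all but at most $\eps n$ points of $X$.
\end{lemma}
\begin{proof}
It suffices to find an $\eps$-block of size at least $\eps^{d+2}n$ in every $Y\subseteq X$ with $|Y|>\eps n$, since we can then remove blocks greedily. As long as some hyperplane or sphere $\Sigma$ contains more than $\eps|Y|$ points of $Y$ but not all of them, replace $Y$ by $Y\cap\Sigma$. Under the map $\phi(x)=(x,\|x\|^2)$, the set $\Sigma$ is the preimage of a hyperplane in $\RR^{d+1}$. Each step therefore lowers the dimension of the affine hull of $\phi(Y)$. After at most $d+1$ steps we reach an $\eps$-block with more than $\eps^{d+2}n\geq3$ points.
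\end{proof}

\subsection{Results from extremal graph theory and incidence geometry}
We quote two classical results. The first is Zykov's extension of Tur\'an's theorem, with the number of cliques in the Tur\'an graph bounded by Maclaurin's inequality.

\begin{lemma}[Zykov~\cite{Zy49}]
\label{zykov}
Let $s\geq1$ and $j\geq2$. A $K_{s+1}$-free graph on at most $n$ vertices has at most $\binom{s}{j}(n/s)^j$ cliques of size $j$.
\end{lemma}

\begin{lemma}[Clarkson--Edelsbrunner--Guibas--Sharir--Welzl~\cite{CEGSW90}]
\label{sphere}
Among $n$ points on a $2$-dimensional sphere, any given distance occurs $O(n^{4/3})$ times. The implied constant is absolute.
\end{lemma}

\section{The structure of a point set with large minimum degree}
\label{sec:structure}
\begin{proof}[Proof of Theorem~\ref{structure}]
Put $d=2r+1$ and $\eps=r^{-k-6}$, and let $n$ be sufficiently large. Fix $O(1)$ disjoint $\eps$-blocks in $X$ as in Lemma~\ref{blocks}. From now on, ``block'' refers to one of these, and ``simplex'' to a regular $(k-1)$-simplex spanned by $X$. We define two objects.
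\begin{itemize}
\item $G$ is the graph on $X$ in which two points are adjacent if they lie in orthogonal blocks. No block is orthogonal to itself, so $G$ has no loops.
\item For $z\in X$, the set $N(z)$ is the union of all blocks $Q$ with $z\in\Ax(Q)$.
\end{itemize}

For $j\in\{r-1,r\}$, let $\cF_j$ be the family of all non-empty intersections of the axes of $j$ pairwise orthogonal blocks. Then $|\cF_j|=O(1)$, and for every $j$-clique $T$ of $G$,
\begin{equation}
\label{clique}
\text{the points $z\in X$ with $T\subseteq N(z)$, if any, all lie in one member of $\cF_j$.}
\end{equation}
By Lemma~\ref{axes}, the members of $\cF:=\cF_{r-1}$ have dimension at most $3$, and the members of $\cF_r$ are lines or points.

Let $Z$ be the set of points of $X$ that lie in a member of $\cF_r$. Any $k-1\geq2$ vertices of a simplex confine the last vertex to a sphere, and a sphere meets a line at most twice. Counting the simplices at the points of $Z$ thus gives $|Z|\cdot D\leq2|\cF_r|n^{k-1}$, so $|Z|=O(1)$.

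It remains to verify the assertion about $r+1$ points. The definition of a block enters through the following claim.

\begin{claim}
\label{few}
\leavevmode
\begin{enumerate}[(i)]
\item Every sphere centered at a point $z\in X$ contains at most $2\eps n$ points of $X\setminus N(z)$.
\item At most $2\eps n^2$ pairs $(x,y)\in X^2$ satisfy $y\in N(x)$ and $xy\notin E(G)$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{few}]
If a block $Q$ is not part of $N(z)$, then a sphere centered at $z$ does not contain $Q$, so it contains at most $\eps|Q|$ points of $Q$. Summing over these blocks and adding the at most $\eps n$ uncovered points gives (i).

For (ii), fix $y$. We may assume that $y$ lies in a block $Q$, and we count the points $x\in X\cap\Ax(Q)$ not adjacent to $y$. A block $P$ that is not orthogonal to $Q$ is not contained in $\Ax(Q)$. As $\Ax(Q)$ is an intersection of hyperplanes, one of these fails to contain $P$, whence $|P\cap\Ax(Q)|\leq\eps|P|$. Summing as before gives at most $2\eps n$ choices for $x$.
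\end{proof}

Set $m:=\lfloor n/r+n/r^5\rfloor$, and note that $m\geq n/r$.

\begin{claim}
\label{degree}
Every $z\in X\setminus Z$ satisfies $|X\setminus N(z)|\leq m$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{degree}]
Call a pair $(x,y)\in X^2$ \emph{bad} if $xyz$ is an equilateral triangle and
\[y\notin N(z),\qquad\text{or}\qquad y\notin N(x),\qquad\text{or}\qquad y\in N(x)\text{ and }xy\notin E(G).\]
Given $x$, the point $y$ lies on the two spheres of radius $\|x-z\|$ centered at $z$ and at $x$. So by Claim~\ref{few}, each alternative holds for at most $2\eps n^2$ pairs. Hence at most $6\eps n^{k-1}$ simplices through $z$ contain a bad pair. In every other simplex through $z$, the remaining $k-1\geq2$ vertices form a clique in $G[N(z)]$.

Since $z\notin Z$, the graph $G[N(z)]$ is $K_r$-free by~\eqref{clique}. Write $|N(z)|=\alpha(1-1/r)n$. Lemma~\ref{zykov} yields
\[\binom{r-1}{k-1}\left(\frac{\alpha n}{r}\right)^{k-1}\geq D-6\eps n^{k-1},\]
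and therefore
\[\alpha^{k-1}\geq(1-1/n)^{k-1}-6r^{-7}\geq1-r^{-5}.\]
Thus $\alpha\geq1-r^{-5}$, which gives $|N(z)|\geq n-n/r-n/r^5$.
\end{proof}

\begin{claim}
\label{pair}
For any $z_0,\dots,z_r\in X\setminus Z$ there are $i\neq j$ such that $N(z_i)\cap N(z_j)$ contains an $(r-1)$-clique of $G$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{pair}]
By Claim~\ref{degree}, we can extend each $X\setminus N(z_i)$ to a set $M_i\subseteq X$ of size exactly $m$. By inclusion--exclusion,
\[\sum_{i<j}|M_i\cap M_j|\geq(r+1)m-n\geq n/r,\]
so $|M_i\cap M_j|\geq n/r^3$ for some $i\neq j$. The set $W:=X\setminus(M_i\cup M_j)$ lies in $N(z_i)\cap N(z_j)$ and satisfies
\begin{equation}
\label{large}
|W|\geq n-2m+n/r^3\geq n/3.
\end{equation}

Suppose that $G[W]$ is $K_{r-1}$-free, and count the pairs $(x,y)\in W^2$ with $xy\notin E(G)$, allowing $x=y$. By Lemma~\ref{zykov} applied to edges, there are at least $|W|^2/(r-2)$ of them. On the other hand, at most $|Z|n\leq\eps n^2$ of them have $x\in Z$. Of the rest, at most $m|W|$ have $y\notin N(x)$ by Claim~\ref{degree}, and at most $2\eps n^2$ have $y\in N(x)$ by Claim~\ref{few}. Hence
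\[\frac{|W|^2}{r-2}\leq m|W|+3\eps n^2\leq(m+9\eps n)|W|.\]
Together with~\eqref{large}, this gives
\[n/r^3\leq rm-n+9r\eps n\leq2n/r^4,\]
which is false for $r\geq3$.
\end{proof}

By~\eqref{clique}, the points $z_i$ and $z_j$ from Claim~\ref{pair} lie in a common member of $\cF$. This proves Theorem~\ref{structure}.
\end{proof}

\section{The number of regular $(k-1)$-simplices}
\label{sec:number}
The next lemma controls the pairs inside a member of $\cF$. Its proof follows that of the corresponding statement for points on a sphere in~\cite{CL26}.

\begin{lemma}
\label{triangles}
Let $z\in\RR^d$, $d\geq3$, and let $Y$ be a set of at most $n$ points in an affine space $F\subseteq\RR^d$ of dimension at most $3$. Then $O(n^{4/3})$ pairs in $Y$ form an equilateral triangle with $z$.
\end{lemma}
\begin{proof}
We may assume that $\dim F=3$. For $t>0$, let $Y_t$ be the set of points of $Y$ at distance $t$ from $z$. Each $Y_t$ lies on a $2$-dimensional sphere in $F$. Every pair in question lies in some $Y_t$ and is at distance $t$. By Lemma~\ref{sphere}, there are $O(\sum_t|Y_t|^{4/3})=O(n^{4/3})$ such pairs.
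\end{proof}

We now prove Theorem~\ref{main}. Write $f(n):=\binom{r}{k}(n/r)^k$.

\subsection{The upper bound}
We show by induction on $n$ that $S^k_{2r+1}(n)\leq f(n)+Cn^{k-2/3}$ for a sufficiently large constant $C$. Taking $C\geq n_0^k$ settles the cases $n\leq n_0$. Let $X\subseteq\RR^{2r+1}$ be a set of $n>n_0$ points.

By convexity, $D=f'(n-1)\leq f(n)-f(n-1)$. So if some point of $X$ lies in fewer than $D$ regular $(k-1)$-simplices, we delete it and apply the induction hypothesis.

Otherwise, take $Z$ and $\cF$ from Theorem~\ref{structure}. Let $H$ be the graph on $X\setminus Z$ in which two points are adjacent if no member of $\cF$ contains both. Then $H$ is $K_{r+1}$-free. Every regular $(k-1)$-simplex spanned by $X$ is of one of three kinds.
\begin{itemize}
\item It is a clique of $H$. There are at most $f(n)$ of these by Lemma~\ref{zykov}.
\item It meets $Z$. There are at most $Kn^{k-1}$ of these.
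\item It has two vertices in some $F\in\cF$. There are at most $K$ choices for $F$, at most $n$ for a third vertex, then $O(n^{4/3})$ for the two vertices by Lemma~\ref{triangles}, and at most $n^{k-3}$ for the rest. This gives $O(n^{k-2/3})$ simplices.
\end{itemize}
The total is at most $f(n)+O(n^{k-2/3})$, with an implied constant independent of $C$. This completes the induction.

\subsection{The lower bound}
For completeness we include the construction from~\cite{CDL26}. It is the Lenz construction combined with the spherical configuration of Erd\H{o}s, Hickerson, and Pach~\cite{EHP89}, which we obtain from the point--line grid of Elekes~\cite{El02}.

Let $\ell=\lfloor n/r\rfloor$ and $q=\lfloor(\ell/3)^{1/3}\rfloor$. Normalize the vectors
\[(a,b,1)\quad\text{with }a\in[q],\ b\in[2q^2],\qquad\text{and}\qquad(s,-1,t)\quad\text{with }s\in[q],\ t\in[q^2].\]
This gives $3q^3\leq\ell$ distinct unit vectors in $\RR^3$. They form at least $q^4$ orthogonal pairs, one for each choice of $a,s,t$, with $b=as+t$. Extend them to a set $A_r$ of $\ell$ unit vectors in $\RR^3$.

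Now write $\RR^{2r+1}$ as an orthogonal sum of $r-1$ planes and this copy of $\RR^3$, and choose sets $A_1,\dots,A_{r-1}$ of $\ell$ unit vectors each, one set in each plane. Any $k$ pairwise orthogonal unit vectors form a regular $(k-1)$-simplex. We may take them from $k$ different sets $A_i$, or take an orthogonal pair from $A_r$ and one vector from each of $A_1,\dots,A_{k-2}$. Since $r\ell\leq n$, we obtain
\[S^k_{2r+1}(n)\geq\binom{r}{k}\ell^k+q^4\ell^{k-2}=f(n)+\Omega(n^{k-2/3}).\]
This finishes the proof of Theorem~\ref{main}.\qed

\end{document}
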